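\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{A Short Proof of the Liouville Theorem for Axi-symmetric
Navier-Stokes Equations on $\mathbb{R}^2\times\mathbb{T}^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lei, Ren and Zhang proved that a bounded mild ancient axi-symmetric solution
of the Navier-Stokes equations is constant if it is periodic along the axis
and $\Gamma=rv^\theta$ is bounded. We give a short proof, in which their
Nash-Moser argument is replaced by one energy inequality with an explicit
Gaussian weight. The proof also shows that the assumption on $\Gamma$ can be
dropped.
\end{abstract}

\section{Introduction}

Magnifying a solution of a parabolic equation near a singularity leads to an
ancient solution, that is, one defined for all negative times. Liouville
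theorems for ancient solutions therefore restrict the ways in which
singularities can form. This note concerns the incompressible Navier-Stokes
equations
\begin{equation}\label{eq-NS}
\begin{cases}
\partial_t\mathbf{v}+(\mathbf{v}\cdot\nabla)\mathbf{v}+\nabla p=\Delta\mathbf{v},\\
\operatorname{div}\mathbf{v}=0,
\end{cases}
\end{equation}
for a velocity $\mathbf{v}$ and a pressure $p$ on $(-\infty,0]\times\mathbb{R}^3$.

Let $(r,\theta,z)$ be cylindrical coordinates, with orthonormal frame
$\mathbf{e}_r,\mathbf{e}_\theta,\mathbf{e}_z$. The field
$\mathbf{v}=v^r\mathbf{e}_r+v^\theta\mathbf{e}_\theta+v^z\mathbf{e}_z$ is
\textit{axi-symmetric} if its three components are functions of $(t,r,z)$
alone. We prove the following.

\begin{theorem}\label{thm-main}
Let $\mathbf{v}$ be a bounded mild ancient axi-symmetric solution of
\eqref{eq-NS} which is periodic in $z$. Then $\mathbf{v}\equiv c\,\mathbf{e}_z$
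for some constant $c$.
\end{theorem}

Under the additional hypothesis that $\Gamma=rv^\theta$ is bounded, this is
the theorem of Z. Lei, X. Ren and Q. S. Zhang \cite{LRZ}. It is the periodic
case of a conjecture of G. Koch, N. Nadirashvili, G. Seregin and
V. \v{S}ver\'ak \cite{KNSS}, who treated planar flows, flows without swirl,
and flows with $|\mathbf{v}|\le C/r$. Other partial results without
periodicity are in \cite{LZ11,LZZ,LRZ2}. The proof in \cite{LRZ} combines
Moser iteration, Nash's estimate for the logarithm of a positive solution, a
lower bound in $L^1$, and an iteration of the resulting decay of oscillation.
None of these steps is needed here. For \textit{steady} solutions, a proof by
weighted energy estimates was given in \cite{LRZ2}, and the hypothesis on
$\Gamma$ was removed by J. Bang, C. Gui, Y. Wang and C. Xie
\cite[Theorem 1.4]{BGWX}. We are not aware of an earlier proof of the
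time-dependent statement without that hypothesis.

Recall that $\mathbf{v}$ is \textit{mild} if, with $\mathbb{P}$ the Helmholtz
projection,
\begin{equation}\label{eq-mild}
\mathbf{v}(t)=e^{(t-s)\Delta}\mathbf{v}(s)
-\int_s^t e^{(t-\sigma)\Delta}\,\mathbb{P}\operatorname{div}
(\mathbf{v}\otimes\mathbf{v})(\sigma)\,d\sigma,\qquad s<t\le0 .
\end{equation}
We quote two facts about such solutions, both of which are also used in
\cite{LRZ}.
\begin{itemize}
\item[(A)] A bounded mild ancient solution is smooth, and each of its
space-time derivatives is bounded. This is \cite[Proposition 4.1]{KNSS},
applied with an arbitrary initial time.
\item[(B)] A bounded mild ancient axi-symmetric solution with
$v^\theta\equiv0$ equals $c\,\mathbf{e}_z$ for a constant $c$. Indeed,
\cite[Theorem 5.2]{KNSS} gives $\mathbf{v}=c(t)\mathbf{e}_z$, and then
\eqref{eq-mild} gives $c(t)=c(s)$.
\end{itemize}
Beyond these we use only the strong maximum principle and Liouville's theorem
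for harmonic functions.

By (B), the task is to show that $\Gamma\equiv0$. This function vanishes on the
axis and solves
\begin{equation}\label{eq-Gamma}
\partial_t\Gamma+\mathbf{b}\cdot\nabla\Gamma+\frac2r\partial_r\Gamma=\Delta\Gamma,
\qquad \mathbf{b}=v^r\mathbf{e}_r+v^z\mathbf{e}_z,\qquad
\operatorname{div}\mathbf{b}=0 .
\end{equation}
Our strategy rests on a mismatch of dimensions. When \eqref{eq-Gamma} is tested
against a function of $(t,r)$, the operator that falls on the test function is
$\partial_t+\partial_r^2+\frac3r\partial_r$, the backward heat operator of
$\mathbb{R}^4$. But $\mathbb{R}^2\times\mathbb{T}^1$ has the volume growth of
$\mathbb{R}^2$, so the integral of the four-dimensional kernel over it decays
like $|t|^{-1}$ as $t\to-\infty$. We can therefore raise the kernel to a power
slightly below $1$ and still have decay. Doing so produces a negative term,
which absorbs the convection wherever $v^r$ is small.

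Two ingredients are due to Lei, Ren and Zhang. One is to write $v^r$ as the
$z$-derivative of a bounded function and integrate by parts \cite{LRZ}. The
other is the observation that $v^r\to0$ far from the axis, which they used for
steady solutions in \cite{LRZ2}. Gaussian weights are classical in parabolic
energy estimates and monotonicity formulas; see for instance \cite{A,St}. Our
contribution is the choice of weight, and the observation that it proves
$\Gamma\equiv0$ directly.

Section 2 shows that $v^r$ is small far from the axis. Section 3 contains the
weighted inequality, and Section 4 concludes. Throughout, $\mathbf{v}$ is as in
Theorem \ref{thm-main}. By the scaling
$\mathbf{v}\mapsto\lambda\mathbf{v}(\lambda^2t,\lambda x)$ we may take the
period to be $1$, and we write $D=\mathbb{R}^2\times\mathbb{T}^1$ with
$\mathbb{T}^1=\mathbb{R}/\mathbb{Z}$.

\section{Decay of the Radial Velocity}

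Integrating $\partial_r(rv^r)+r\partial_zv^z=0$ over a period shows that
$r\int_0^1v^r\,dz$ is independent of $r$. It vanishes at $r=0$, so
\begin{equation}\label{eq-mean}
\int_0^1v^r(t,r,z)\,dz=0 .
\end{equation}

\begin{lemma}\label{lem-decay}
As $r\to\infty$, $v^r(t,r,z)\to0$ uniformly in $t\le0$ and $z$.
\end{lemma}

This is the observation from \cite{LRZ2} mentioned above. We include a proof to
make clear that no bound on $\Gamma$ is involved. It follows the argument for
the planar Liouville theorem \cite[Theorem 5.1]{KNSS}.

\begin{proof}
The angular vorticity $\omega=\partial_zv^r-\partial_rv^z$ satisfies
\[
\left(\partial_t+v^r\partial_r+v^z\partial_z-\partial_r^2-\partial_z^2\right)\omega
=\frac1r\left(\partial_r\omega-\frac{\omega}{r}+v^r\omega
+\partial_z(v^\theta)^2\right).
\]
By (A), the right-hand side is $O(1/r)$ for $r\ge1$.

Take any sequence $(t_n,r_n,z_n)$ with $t_n\le0$ and $r_n\to\infty$. By (A),
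a subsequence of the translates $(v^r,v^z)(t_n+t,r_n+y,z_n+z)$ converges with
all derivatives, locally uniformly on $(-\infty,0]\times\mathbb{R}^2$. The
limit $\mathbf{u}=(u^1,u^2)$ is bounded and $1$-periodic in $z$. With
$w=\partial_zu^1-\partial_yu^2$, it satisfies, in the $(y,z)$ plane,
\begin{equation}\label{eq-limit}
\partial_tw+\mathbf{u}\cdot\nabla w=\Delta w,\qquad
\partial_yu^1+\partial_zu^2=0,\qquad \int_0^1u^1\,dz=0 .
\end{equation}

Let $M=\limsup_{r\to\infty}\sup_{t,z}|\omega|$, which is finite. Every such
limit has $|w|\le M$, and for a suitable sequence $|w(0,0,0)|=M$. For that
sequence the strong maximum principle gives $w\equiv\pm M$, and hence
$\partial_y\int_0^1u^2\,dz\equiv\mp M$. Since $u^2$ is bounded, $M=0$.

Thus every limit has $w\equiv0$, so $\Delta u^1=\partial_zw=0$. The bounded
harmonic function $u^1(t,\cdot)$ is constant, and it is zero by the last
identity in \eqref{eq-limit}. In particular $v^r(t_n,r_n,z_n)\to0$ along the
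subsequence. The sequence was arbitrary, so the lemma follows.
\end{proof}

Now set $L(t,r,z)=\int_0^zv^r(t,r,z')\,dz'$. By \eqref{eq-mean}, $L$ is
$1$-periodic in $z$, and so $|L|\le\sup_z|v^r|$. By Lemma \ref{lem-decay} there
is $r_0>0$ such that, for all $t\le0$,
\begin{equation}\label{eq-L}
v^r=\partial_zL,\qquad |L|\le\|\mathbf{v}\|_{L^\infty},\qquad
|L|\le\frac13\quad\text{for } r\ge r_0 .
\end{equation}

\section{Weighted Energy Inequality}

For $t\le0$ put $\tau=1-t\ge1$, and define
\[
H=\tau^{-2}e^{-r^2/(4\tau)},\qquad
\phi=H^{9/10}=\tau^{-9/5}e^{-9r^2/(40\tau)} .
\]
Since $(\partial_t+\partial_r^2+\frac3r\partial_r)H=0$, the chain rule gives
\begin{equation}\label{eq-phi}
\Big(\partial_t+\partial_r^2+\frac3r\partial_r\Big)\phi
=-\frac19\,\frac{(\partial_r\phi)^2}{\phi},
\qquad
\frac{\partial_r\phi}{\phi}=-\frac{9r}{20\tau}.
\end{equation}
Let $F:\mathbb{R}\to[0,\infty)$ be smooth and convex, with $F,F',F''$ of at
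most polynomial growth, and suppose that
\begin{equation}\label{eq-F}
F(0)=0,\qquad (F')^2\le4FF'' .
\end{equation}
The model is $F(\xi)=\xi^2$, which is all that is needed when $\Gamma$ is
bounded. Define
\[
E(t)=\int_DF(\Gamma)\,\phi\,dx .
\]

\begin{lemma}\label{lem-energy}
With $K=r_0^2\|\mathbf{v}\|_{L^\infty}^2$, we have $E(t)\le e^KE(s)$ whenever
$s\le t\le0$.
\end{lemma}

\begin{proof}
By \eqref{eq-Gamma}, the function $G=F(\Gamma)$ satisfies
\begin{equation}\label{eq-G}
\partial_tG=\Delta G-\frac2r\partial_rG-\mathbf{b}\cdot\nabla G
-F''(\Gamma)|\nabla\Gamma|^2 .
\end{equation}
We multiply by $\phi$ and integrate over $D$. By (A), the function
$\Gamma=x_1v_2-x_2v_1$ is smooth, and it and its derivatives are $O(1+r)$. The
Gaussian decay of $\phi$ therefore justifies differentiating under the integral
and integrating by parts.

Since $dx=r\,dr\,d\theta\,dz$ and $G=0$ on the axis,
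\[
-\int_D\frac2r\,\partial_rG\,\phi\,dx=\int_DG\,\frac2r\,\partial_r\phi\,dx .
\]
Using also $\Delta\phi=\partial_r^2\phi+\frac1r\partial_r\phi$,
$\operatorname{div}\mathbf{b}=0$ and \eqref{eq-phi}, we obtain
\begin{equation}\label{eq-identity}
E'(t)=\int_D\left(-\frac19\,G\,\frac{(\partial_r\phi)^2}{\phi}
+G\,v^r\partial_r\phi-F''(\Gamma)|\nabla\Gamma|^2\phi\right)dx .
\end{equation}
In the middle term we write $v^r=\partial_zL$ and integrate by parts in $z$. By
\eqref{eq-F} we have $|F'|\le2\sqrt{FF''}$, so
\begin{align*}
\int_DG\,v^r\partial_r\phi\,dx
&=-\int_DL\,F'(\Gamma)\,\partial_z\Gamma\,\partial_r\phi\,dx\\
&\le\int_D\left(F''(\Gamma)(\partial_z\Gamma)^2\phi
+L^2G\,\frac{(\partial_r\phi)^2}{\phi}\right)dx .
\end{align*}
Inserting this in \eqref{eq-identity} gives
\[
E'(t)\le\int_D\Big(L^2-\frac19\Big)\Big(\frac{9r}{20\tau}\Big)^2G\,\phi\,dx .
\]
By \eqref{eq-L}, the integrand is nonpositive for $r\ge r_0$, and it is at most
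$K\tau^{-2}G\phi$ for $r\le r_0$. Hence $E'\le K\tau^{-2}E$. Since
$\int_{-\infty}^0\tau^{-2}\,dt=1$, Gronwall's inequality proves the lemma.
\end{proof}

\section{Vanishing of the Swirl}

We now prove Theorem \ref{thm-main}. It is enough to find an $F$ as in
Section 3, positive away from $0$, for which $E(s)\to0$ as $s\to-\infty$. Then
Lemma \ref{lem-energy} gives $E\equiv0$, so $\Gamma\equiv0$, and (B) gives
$\mathbf{v}\equiv c\,\mathbf{e}_z$. The substitution $r=\sqrt\tau\rho$ shows
that
\begin{equation}\label{eq-moments}
\int_Dr^\alpha\phi\,dx=C_\alpha\,\tau^{\frac\alpha2-\frac45},\qquad\alpha\ge0 .
\end{equation}

If $\Gamma$ is bounded, take $F(\xi)=\xi^2$. Then $E\le C\tau^{-4/5}\to0$, and
the theorem of \cite{LRZ} is proved.

In general we have $|\Gamma|\le\|\mathbf{v}\|_{L^\infty}\,r$, and we take
$F(\xi)=(1+\xi^2)^{3/4}-1$. Writing $q=(1+\xi^2)^{-1/4}$, we have
\[
F'=\frac32\,\xi q,\qquad
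F''=\frac32\,q\Big(1-\frac{\xi^2}{2(1+\xi^2)}\Big)\ge\frac34\,q,\qquad
\frac34\,\xi^2q\le F\le|\xi|^{3/2}.
\]
The two bounds on $F$ follow from the concavity of $a\mapsto a^{3/4}$. Thus
$4FF''\ge\frac94\xi^2q^2=(F')^2$, and \eqref{eq-F} holds. Finally,
\eqref{eq-moments} with $\alpha=\frac32$ gives $E\le C\tau^{-1/20}\to0$. This
completes the proof of Theorem \ref{thm-main}. \qed

\end{document}
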